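\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\hp}{H_{0\textrm{P}}}
\newcommand{\hz}{\mathcal{H}_0}
\newcommand{\ompl}{\Omega_{0m}^{\textrm{P}}}
\newcommand{\DP}{D_{\textrm{P}}}
\journal{}

\begin{document}
\begin{frontmatter}

\title{A sharp limit on scalar dynamics as solution for the Hubble tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far canonical scalar fields can raise the Hubble constant
when the state of the Universe at last scattering and the distance to that
surface keep their Planck values. The number of fields, their potential and
the expansion history are arbitrary. The dark matter mass may depend on the
fields, with logarithmic slope at most $\beta$ in reduced Planck units.
Starting from an exact sum rule, we prove that the supremum of the Hubble
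constant is $\hp[1+\kappa\beta^2+\mathcal{O}(\beta^4)]$, where $\hp=67.4$
km s$^{-1}$ Mpc$^{-1}$. The coefficient $\kappa$ and the optimal field motion
are given by quadratures, and $23<\kappa<26.5$. With no expansion in $\beta$,
we obtain $H_0\le\hp/(1-29\beta^2)$ for $\beta\le0.06$, together with a limit
on the effective Hubble constant of each redshift bin. We then construct an
exact, phantom free, single field solution with $H_0=73.5$ km s$^{-1}$
Mpc$^{-1}$ and exactly the Planck distance to last scattering, which the
slow-rolling model of Montani, Carlevaro and Dainotti misses by more than
$1.5\%$. The weakest coupling able to join these two measurements lies between
$0.053$ and $0.075$. The results concern the background dynamics: the limits
remain valid when other data are added, whereas the solution is not claimed to
fit those data.
\end{abstract}

\end{frontmatter}

\section{Introduction}

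Calibrated Type Ia Supernovae (SNe Ia) give a Hubble constant
$H_0=73.6\pm1.1$ \cite{Brout}, while the Planck observations of the Cosmic
Microwave Background (CMB), read in the flat $\Lambda$CDM model, give
$67.4\pm0.5$ \cite{Planck} (we quote $H$ in km s$^{-1}$ Mpc$^{-1}$). Binned
analyses of the SNe Ia have also suggested that the inferred value drifts with
the redshift $z$ \cite{Dainotti}. Montani, Carlevaro and Dainotti \cite{MCD}
proposed to explain both facts by a slow-rolling canonical scalar field. Their
Hubble parameter equals $73.5$ at $z=0$ and tends to the Planck one at large
$z$, with no phantom matter. Later scalar models for the binned data are
studied in \cite{MontaniA,MontaniB}.

However, the CMB fixes an integral of $1/H$, the distance to last scattering,
as well as the large $z$ behavior of $H$. For this reason an uncoupled
canonical field lowers $H_0$. This was found in \cite{Banerjee,Lee}, derived
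by linear response in \cite{Heisenberg}, and proved for any non-interacting
dark energy obeying the null energy condition by Lewis and Chamberlain
\cite{Lewis}. A known way out, noted also in \cite{Banerjee}, is to let the
dark matter mass depend on the field \cite{Amendola,Das}. A mass decreasing in
time does raise $H_0$, by an amount that has been computed for particular
potentials and coupling functions \cite{Archidiacono,Uzan,GomezValent}.

The closest general result is due to Sapone and Arratia \cite{Sapone}. For a
\emph{prescribed} $H(z)$, they find the smallest coupling that can produce it,
whatever the potential. Their answer depends on the expansion assumed between
recombination and the observed range: for one fit to current data it moves
from $0.034$ to $0.063$ as this assumption is changed. It therefore does not
say which values of $H_0$ are within reach of a given coupling.

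Here we answer this question by optimizing over the expansion history too. We
find the largest $H_0$ allowed for any potential, any coupling function of
bounded slope and any number of fields. The result is sharp at leading order
in the coupling and comes with an explicit non-perturbative bound, which
reduces to the limit on $H_0$ of \cite{Lewis} at zero coupling. We also reach
the two end points required in \cite{MCD} with an exact solution that, in
addition, has the Planck distance to last scattering. Its coupling is within a
factor $1.42$ of the least possible one.

The plan is the following. In Sec.~\ref{sec2}, we reduce the field equations
to a system from which the potential is absent. In Sec.~\ref{sec3}, we derive
the sum rule and the limit on $H_0$, and we prove its sharpness. In
Sec.~\ref{sec4}, we evaluate the limit for the Planck parameters, construct
the exact solution and discuss its scope. Sec.~\ref{sec5} collects the
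conclusions.

\section{Coupled scalar dynamics}\label{sec2}

We take a flat expanding Robertson-Walker Universe with scale factor $a(t)$,
set $c=1$ and denote by $\chi$ the Einstein constant. Baryons and radiation
have densities $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$. The scalar
fields $\phi$ have a positive field space metric and a potential $V(\phi)$,
and the dark matter density is $\rho_c\propto m(\phi)\,a^{-3}$. The Einstein
equations read
\begin{align}
3H^2&=\chi\Big(\rho_b+\rho_r+\rho_c+\tfrac12|\dot\phi|^2+V\Big)\,,
\label{fried}\\
-2\dot H&=\chi\Big(\rho_b+\tfrac43\rho_r+\rho_c+|\dot\phi|^2\Big)\,.
\label{ray}
\end{align}
We assume only that, along the motion,
\begin{equation}
|\nabla_\phi\ln m|\le\beta\sqrt\chi\;,\qquad
u\equiv\sqrt\chi\,|\dot\phi|/H\le\sqrt6\;.
\label{class}
\end{equation}
The first condition limits the scalar force between dark matter particles to
$2\beta^2$ times gravity. The second states that the kinetic energy does not
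exceed the total one, and it is automatic for $V\ge0$.

Let $q=1+z$ and $s=\ln q$, with a prime denoting $d/ds$. The suffixes $0$ and
$*$ refer to the present time and to last scattering. We introduce
$Y=H^2/(\ompl\hp^2)$, which in the Planck $\Lambda$CDM model equals
\begin{equation}
y=q^3+q^4/q_e+\ell\;,\qquad y_0=1/\ompl\;.
\end{equation}
With $f$ the dark fraction of matter at last scattering, we adopt the rounded
central values \cite{Planck}
\begin{equation}
\hp=67.4\,,\quad \ompl=0.315\,,\quad f=0.84\,,\quad q_e=3400\,,\quad
q_*=1091\,,
\label{par}
\end{equation}
so that $\ell=2.17431$. Setting $\mu=m/m_*$, Eqs.(\ref{ray}) and
(\ref{class}) give
\begin{equation}
Y'=g+3fq^3\mu+u^2Y\;,\qquad |\mu'|\le\beta u\mu\;,\qquad \mu_*=1\;,
\label{sys}
\end{equation}
where $g=3(1-f)q^3+4q^4/q_e$. Here the matter and radiation densities at $z_*$
are the Planck ones.

The dimensionless comoving distances are $D(z)=\int_1^qY^{-1/2}dq$ and
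$\DP(z)=\int_1^qy^{-1/2}dq$, and we omit the argument when $z=z_*$. We call a
solution \emph{admissible} if
\begin{equation}
Y_*=y_*\;,\qquad D=\DP\;.
\label{adm}
\end{equation}
The first condition holds if the Universe is standard up to last scattering.
The sound horizon is then unchanged, and the second condition preserves the
acoustic angle $\theta_*$. We denote by $H_0^{\max}(\beta)$ the supremum of
$H_0$ over the admissible solutions of all the models obeying
Eq.(\ref{class}).

The potential can be recovered by the usual reconstruction
\cite{Ellis,LaPenna,Sapone}. Given a solution of Eq.(\ref{sys}) with $u>0$ for
$s>0$, we define a single monotonic field and its potential by
\begin{equation}
\sqrt\chi\,\phi=\int_s^{s_*}u\,ds\;,\qquad
\frac{\chi V}{3\ompl\hp^2}=\Big(1-\frac{u^2}{6}\Big)Y-(1-f+f\mu)\,q^3
-\frac{q^4}{q_e}\;,
\label{rec}
\end{equation}
with $m=m_*\mu$. Then Eqs.(\ref{fried}) and (\ref{ray}) hold. Differentiating
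the first, using the second and dividing by $\dot\phi$, we get the full
Klein-Gordon equation
$\ddot\phi+3H\dot\phi+dV/d\phi=-\rho_c\,d\ln m/d\phi$. No slow-roll
approximation is involved.

\section{Upper limit on the Hubble constant}\label{sec3}

We compare a generic solution with the Planck model through
\begin{equation}
\alpha=\sqrt{y/Y}\;,\qquad \xi=\mu^{-1/2}\;,\qquad \gamma=\alpha/\xi\;,
\end{equation}
and we set $G=g/y$ and $M=3fq^3/y<2.52$. Since $y'/y=G+M$, Eq.(\ref{sys})
becomes
\begin{equation}
2\alpha'=(G+M)\alpha-(G+M\mu)\alpha^3-u^2\alpha\;,\qquad
2|\xi'|\le\beta u\xi\;.
\label{alpha}
\end{equation}
Let $C(x)=x^3-3x+2=(x-1)^2(x+2)$, which is non-negative for $x>0$, and note
that $3\alpha-2-\mu\alpha^3=2(\xi-1)-\xi C(\gamma)$. For any continuous,
piecewise smooth weight $W(s)$, put $\omega=yW$. Differentiating
$\omega(\alpha-1)$ by means of Eq.(\ref{alpha}) and integrating, we find
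\begin{align}
&2\big[\omega(\alpha-1)\big]_0^{s_*}=2\int yW'(\alpha-1)\,ds+S[\omega]\;,
\label{ident}\\
&S[\omega]\equiv\int\omega\Big[2M(\xi-1)-\xi\gamma u^2-\xi MC(\gamma)
-GC(\alpha)\Big]ds\;.
\label{S}
\end{align}
Integrals over $s$ without limits run from $0$ to $s_*$. From now on we
choose
\begin{equation}
W=\lambda+\int_q^{q_*}y^{-3/2}dq\;,\qquad P=\int_0^s\omega M\,ds\;,
\label{W}
\end{equation}
with a constant $\lambda\ge0$. Then $\int yW'(\alpha-1)\,ds=\DP-D$, and
Eq.(\ref{ident}) turns into the exact sum rule
\begin{equation}
\omega_0\Big(1-\frac{\hp}{H_0}\Big)=\frac12S[\omega]+(\DP-D)
+\omega_*(1-\alpha_*)\;.
\label{sum}
\end{equation}
The last two terms vanish on admissible solutions. In $S$, only the mass loss
term $\xi-1$ can be positive, so $\beta=0$ gives back the inequality
$H_0\le\hp$ of \cite{Lewis}. For $\beta>0$, the mass loss is linear in the
speed $u$ and the kinetic cost is quadratic, so the gain is limited.

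To bound this gain, we use a verification function, as is customary in optimal
control \cite{Krotov}. Define
\begin{equation}
\Phi(U,M)=\sup_{0\le u\le\sqrt6,\ \gamma>0}
\big[2Uu-\gamma u^2-MC(\gamma)\big]\ge0\;,
\label{Phi}
\end{equation}
and let $R(s)$ be any function such that
\begin{equation}
R(0)=0\;,\qquad 2R'\ge\omega\,\Phi(U,M)\;,\qquad
U=\frac{\beta(P+R)}{2\omega}\;.
\label{R}
\end{equation}
For $\lambda>0$ such a function exists for every $\beta$, because $\Phi$ is
Lipschitz in $U$. Let $h(s)$ be non-decreasing with values in $[0,1]$, and put
$Q=\int_0^sh\,(P+R)'ds$, so that $0\le Q\le h(P+R)$. Since $Q_0=0$ and
$\xi_*=1$,
\begin{equation}
\int2h(\omega M+R')(\xi-1)\,ds=-2\int Q\xi'ds\le\int2h\,\omega\,\xi\,Uu\,ds\;.
\end{equation}
We insert this in Eq.(\ref{S}) and drop the non-positive term in $G$, to
obtain
\begin{equation}
S[h\omega]\le\int h\big[\xi\omega\Phi-2R'(\xi-1)\big]ds
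\le2\int hR'ds\le2R_*\;.
\label{Sbound}
\end{equation}
Taking $h=1$, every admissible solution satisfies
\begin{equation}
1-\hp/H_0\le R_*/\omega_0\;,
\label{gen}
\end{equation}
where the right-hand side contains only $\beta$, $\lambda$ and the Planck
model.

The same argument controls each redshift bin. A narrow bin at $z_1$, analyzed
with the Planck matter fraction, returns the effective Hubble constant
$\hz(z_1)=\hp\DP(z_1)/D(z_1)$. Let $N=W_0/(W_0-W(z_1))$, and take
$h=(N-1)(W_0-W)/W$ for $z<z_1$ and $h=1$ otherwise. This function is
continuous and grows from $0$ to $1$. With the weight $hW$ and an admissible
solution, Eq.(\ref{ident}) reads $2N[\DP(z_1)-D(z_1)]=S[h\omega]$. Hence,
Eq.(\ref{Sbound}) gives
\begin{equation}
1-\frac{\hp}{\hz(z)}\le\frac{R_*}{\omega_0}\,\eta(z)\;,\qquad
\eta(z)=\frac{y_0\int_1^qy^{-3/2}dq}{\int_1^qy^{-1/2}dq}\;,
\label{run}
\end{equation}
where $\eta$ decreases from $\eta(0)=1$.

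We now make $R$ explicit. We first show that
\begin{equation}
\Phi(U,M)\le U^2\Big(1+\frac{U^2}{9M}\Big)\qquad\text{for}\quad
0\le U\le0.31M\;.
\label{lemma}
\end{equation}
For $\gamma\le0.14$, the bracket in Eq.(\ref{Phi}) is negative, since
$2Uu<1.52M$ and $C(\gamma)>1.58$. For larger $\gamma$, maximizing over $u$
bounds it by
\begin{equation}
U^2+\frac{U^2}{\gamma}(1-\gamma)-M(\gamma+2)(1-\gamma)^2\;.
\label{lem2}
\end{equation}
On $[0.14,0.9]$, the concave function $\gamma(1-\gamma)(\gamma+2)$ exceeds
$1/4$, while $U^2/M<1/4$, so that (\ref{lem2}) is at most $U^2$. For
$\gamma\ge0.9$, completing the square in $1-\gamma$ bounds (\ref{lem2}) by
$U^2+U^4/[4M\gamma^2(\gamma+2)]$. This proves Eq.(\ref{lemma}).

For $\lambda>0$, we introduce the finite quantities
\begin{equation}
v=\frac{P}{2\omega}\,,\quad I(\lambda)=\int\omega v^2ds\,,\quad
K(\lambda)=\frac{I}{2\omega_0}\,,\quad L=\int v\,ds\,,\quad
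B=\max\frac vM\,,
\label{defs}
\end{equation}
and we try $R=(k\beta^2/2)\int_0^s\omega v^2ds=(k\beta^2/4)\int_0^sPv\,ds$,
with constant $k$. As $P$ is increasing, $U\le\beta\sigma v$, where
$\sigma=1+k\beta^2L/4$. By Eq.(\ref{lemma}), the requirement (\ref{R}) is met
provided that
\begin{equation}
\beta\sigma B\le0.31\;,\qquad
\sigma^2\big[1+0.28(\beta\sigma B)^2\big]\le k\;,
\label{crit}
\end{equation}
and in this case
\begin{equation}
R_*/\omega_0=k\,K(\lambda)\,\beta^2\;.
\label{kK}
\end{equation}
For small $\beta$, Eq.(\ref{crit}) allows $k=1+\mathcal{O}(\beta^2)$.

The function $K$ diverges as $\lambda\to0$, because $\omega$ then has a simple
zero at $s_*$. As $\lambda\to\infty$, it tends to
$(f^2/8y_0)\int(q^3-1)^2y^{-1}ds>10^6$, and in Sec.~\ref{sec4} we exhibit a
value below $26.5$. Thus $K$ attains its minimum at some $\bar\lambda>0$:
\begin{equation}
\kappa\equiv K(\bar\lambda)=\min_{\lambda>0}\;\frac1{8\omega_0}
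\int\frac{P^2}{\omega}\,ds\;.
\label{kappa}
\end{equation}

It remains to show that $\kappa$ cannot be lowered. For a small amplitude
$A>0$, we set $X=\int_s^{s_*}v\,ds$ and
\begin{equation}
\mu=1-AX\,,\qquad Y=y+A\int_s^{s_*}(3fq^3X-yv^2)\,ds\,,\qquad
u=v\sqrt{Ay/Y}\,.
\label{family}
\end{equation}
These functions solve the differential equation in (\ref{sys}) exactly, with
$Y_*=y_*$ and $\mu_*=1$. Their coupling is
$\mu'/(u\mu)=\sqrt A\,[1+\mathcal{O}(A)]$, uniformly in $s$. Using
$\partial_\lambda P=f(q^3-1)$ and $\partial_\lambda\omega=y$, we get
\begin{equation}
\frac{dI}{d\lambda}=\int\big[f(q^3-1)v-yv^2\big]ds\;,\qquad
\frac{d^2I}{d\lambda^2}=\int\frac{[P-f(q^3-1)W]^2}{2yW^3}\,ds>0\;.
\end{equation}
Integrations by parts then give $Y_0-y_0=A\,dI/d\lambda$ and
\begin{equation}
\frac{D-\DP}{A}=-\frac12\Big(W_0\frac{dI}{d\lambda}-I\Big)+\mathcal{O}(A)\;,
\label{ift}
\end{equation}
where the left-hand side extends smoothly to $A=0$. The bracket is
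proportional to $dK/d\lambda$, so it vanishes at $\bar\lambda$, and its
derivative $W_0\,d^2I/d\lambda^2$ is positive. By the implicit function
theorem, $D=\DP$ holds exactly for some $\lambda=\bar\lambda+\mathcal{O}(A)$.
This admissible solution, realized by Eq.(\ref{rec}), has
$Y_0/y_0=1+2\kappa A+\mathcal{O}(A^2)$. Together with Eqs.(\ref{gen}) and
(\ref{kK}), this proves our main result,
\begin{equation}
H_0^{\max}(\beta)=\hp\big[1+\kappa\beta^2+\mathcal{O}(\beta^4)\big]\;,
\label{main}
\end{equation}
which is reached, at this order, by the field speed $u=\beta P/(2\omega)$.

\section{The Planck parameters and the exact solution}\label{sec4}

All the numbers below follow from the values (\ref{par}) and from integrals in
closed form. We write $\zeta=\sqrt q$, so that $ds=2\,d\zeta/\zeta$, and
$w(q)=\int_q^\infty(x^3+\ell)^{-3/2}dx\le(2/7)\zeta^{-7}$. We need the
constants
\begin{align}
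w(1)&=\frac{\Gamma(\frac13)\Gamma(\frac76)}{3\,\Gamma(\frac32)\,\ell^{7/6}}
-\ell^{-3/2}\,{}_2F_1\Big(\frac32,\frac13;\frac43;-\frac1\ell\Big)=0.10670\;,\\
j&\equiv\int_1^\infty\frac{x^3dx}{(x^3+\ell)^{3/2}}
=\frac{2}{\sqrt{1+\ell}}+2\ell\,w(1)=1.5866\;.
\end{align}
By convexity, radiation enters only through
\begin{equation}
0\le(q^3+\ell)^{-3/2}-y^{-3/2}\le3q^{-7/2}/(2q_e)\;.
\label{radn}
\end{equation}
Therefore, for $0\le\lambda\le10^{-7}$,
\begin{equation}
0.1065<W_0<0.1068\;,\qquad 0.338<\omega_0<0.3391\;.
\label{om0}
\end{equation}

As a first application, consider the best fit of \cite{MCD}, which, once
radiation is included, is $Y=y+0.189\,y_0\,q^{0.774}$. It solves
Eq.(\ref{sys}) with $\mu=1$, so that $S\le0$. The sum rule with $\lambda=0$
gives $\DP-D>0.338\times0.0829>0.028$, while $\DP<j+\ell w(1)<1.82$. The
distance to last scattering is thus too short by more than $1.5\%$, whereas
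$\theta_*$ is measured to $0.03\%$ \cite{Planck}.

We next evaluate the upper limit. We fix $\lambda$ so that
$W=(2/7)9^{-7}+\int_q^\infty y^{-3/2}dq$, and we put $\tau=(\zeta/9)^7$. An
integration by parts gives
\begin{equation}
P=f(q^3W+J)\;,\qquad J=\int_1^qq^3y^{-3/2}dq-W_0\;.
\end{equation}
From $1-3x/2\le(1+x)^{-3/2}\le1$, valid for $x\ge0$, we have
\begin{equation}
1+\tau-\frac{2.1\,q}{q_e}-\frac{21\ell}{26q^3}\le\frac72\zeta q^3W\le1+\tau\;,
\qquad J\le j-W_0-\frac2\zeta+\frac{3\ell}{7\zeta^7}\;.
\end{equation}
For $q\ge4$, the two terms subtracted on the left add up to less than
$0.03(1+\tau)$. On $[4,9]$ this follows by convexity from the end points. For
$q\ge9$ it follows from $q/(1+\tau)<0.55\times81$. Since $J$ is increasing and
$J(4)>0$, we obtain, for $q\ge4$,
\begin{equation}
\omega\ge q^3W\ge0.97\,\frac{2(1+\tau)}{7\zeta}\;,\qquad
0<J\le\bar J\equiv1.481-\frac{1.98}{\zeta}\;.
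\label{high}
\end{equation}
We expand $\omega v^2=(f^2/4)\,(q^6W/y+2Jq^3/y+J^2/\omega)$. On $q\ge4$, the
integrals of the three terms in brackets are bounded, in order, by
\begin{align}
&\frac27\,9^{-7}\int_0^{q_*}\frac{q^2dq}{1+q/q_e}+\frac27<21.2\;,\qquad
4\int_2^{\zeta_*}\bar J\,\frac{d\zeta}{\zeta}<12.9\;,\\
&\frac7{0.97}\int_2^\infty\frac{\bar J^2d\zeta}{1+\tau}<63.0\;.
\end{align}
In the last one, with $c_7=(\pi/7)/\sin(\pi/7)$, we used that
$\int_2^\infty\zeta^{-n}(1+\tau)^{-1}d\zeta$ equals $9c_7-2$, $\ln(9/2)$ and
$1/2-c_7/9$ for $n=0,1,2$, within $10^{-5}$.

On $1\le q\le4$, we have $P\le P(q=4)<0.533$ and $\omega\ge0.138$. To check
the latter, note that $\omega'=(G+M)\omega-qy^{-1/2}<3.01\omega-0.49$ on this
interval. If $\omega$ were below $0.138$ at some point, it would stay so up to
$q=4$, against Eq.(\ref{high}). Hence $v<1.94$ there, and the interval adds
less than $0.72$ to $I$ and less than $2.7$ to $L$.

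Finally, we have $v/M=[1+J/(q^3W)]/6$ and $v\le(f/2)[1+J/(q^3W)]$. Bounding
$\tau$ from below by its tangent at $\zeta=7.2$ gives
$\zeta\bar J/(1+\tau)<7.3$, hence $J/(q^3W)<26.4$ for $q\ge4$. The integrals
above give $\int_{q\ge4}J/(q^3W)\,ds<56.7$, and $M>0.79$ for $q\le4$.
Collecting these estimates,
\begin{equation}
I<17.9\;,\qquad \kappa\le K(\lambda)<26.5\;,\qquad L<29\;,\qquad B<4.6\;.
\end{equation}
For $\beta\le0.06$, the conditions (\ref{crit}) hold with $k=1.09$, since
$\sigma<1.03$ and $\beta\sigma B<0.285$. Every admissible solution then obeys
\begin{equation}
H_0\le\frac{\hp}{1-29\beta^2}\;,\qquad
\hz(z)\le\frac{\hp}{1-29\beta^2\eta(z)}\qquad(\beta\le0.06)\;.
\label{num}
\end{equation}
For $\beta=0.03$, $0.04$ and $0.05$, no potential can take $H_0$ above $69.3$,
$70.7$ and $72.7$, respectively. The value $H_0=73.5$ adopted in \cite{MCD}
requires $\beta>0.053$.

We now construct a solution that reaches this value. Guided by the shape of
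$v$, we define
\begin{equation}
\hat u=\begin{cases}
\frac7{60}(\zeta-1)\;,&1\le\zeta\le7\;,\\
0.7\;,&7\le\zeta\le9\;,\\
b+(0.7-b)(9/\zeta)^5\;,&9\le\zeta\le\zeta_*\;,
\end{cases}
\label{prof}
\end{equation}
and we take $u=\epsilon\hat u$ and a constant coupling $\beta=0.075\,\epsilon$,
with parameters in the rectangle $1/2\le\epsilon\le1$, $0.02\le b\le0.075$.
The mass is $m=m_*e^{-\beta\sqrt\chi\phi}$, and the solution of Eq.(\ref{sys})
with $H_0=73.5$ is
\begin{equation}
\mu=\exp\Big(-\beta\int_s^{s_*}u\,ds\Big)\;,\qquad
Y=e^{T}\Big[Y_0+\int_0^se^{-T}(g+3fq^3\mu)\,ds\Big]\;,
\label{sol}
\end{equation}
where $T=\int_0^su^2ds$ and $Y_0/y_0=(73.5/67.4)^2=1.1892$. We show that both
the conditions (\ref{adm}) hold at some point of the rectangle.

In the rest of this construction, $W$, $\omega$ and $P$ refer to $\lambda=0$.
From Eq.(\ref{radn}), we have
$w-0.6\,q^{-5/2}/q_e-(2/7)q_*^{-7/2}\le W\le(2/7)\zeta^{-7}(1+q/q_e)^{-3/2}$.
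Since $\int_1^\infty3q^2w\,dq=j-w(1)$, it follows that
\begin{equation}
P\ge f\Big(1.479-\frac{12}{7\zeta}-0.0014\,\zeta\Big)\;,\qquad
\omega\le\frac{2}{7\zeta}\Big(1+\frac{\ell}{\zeta^6}\Big)\;.
\label{low}
\end{equation}
The integrals we need now involve only powers of $\zeta$. For $b=0.02$,
\begin{align}
&\int\hat u\,ds<1.622\;,\qquad
\int P\hat u\,ds>f\,(0.9576+0.4402+0.4242)>1.530\;,\label{n1}\\
&\int y\hat u^2ds<0.977\times81^3\;,\qquad
\int_{\zeta\ge9}(q^3-1)\,\hat u\,ds>19.9\times81^3\;,\label{n2}
\end{align}
and, for every $b\le0.075$,
\begin{equation}
\int\hat u\,ds<1.743\,,\quad
\int\omega\hat u^2ds<0.02307+0.00889+0.00361+0.00017<0.0358\,.
\label{n3}
\end{equation}
The summands correspond to the three intervals in Eq.(\ref{prof}). The fourth
one in Eq.(\ref{n3}) bounds the term in $\ell$, by means of
$\hat u\le7(\zeta-1)/60$.

Throughout the rectangle, we have
\begin{equation}
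0.877\le\mu\le1\;,\qquad 0.877\,y\le Y\le1.2\,y\;.
\label{barrier}
\end{equation}
The range of $\mu$ comes from Eq.(\ref{n3}), and it implies $Y'\ge0.877y'$,
whence the lower bound on $Y$. For the upper bound, $Y'\le y'+u^2Y$ shows that
$1.2y$ is a supersolution if $6u^2\le y'/y$. This is true for $\zeta\le4$,
where $u\le0.35$ and $y'/y\ge0.945$, and for $\zeta\ge4$, where $u\le0.7$ and
$y'/y>2.99$.

Consider first the two sides at fixed $b$. Integrating Eq.(\ref{sys}) by
parts, we get
\begin{equation}
Y_*-y_*=Y_0-y_0+\epsilon^2\int\hat u\,\big[\hat uY-0.063\,(q^3-1)\mu\big]ds\;,
\label{energy}
\end{equation}
with $0.60<Y_0-y_0<0.61$. For $b=0.02$, we have $\mu>0.975$ on $\zeta\ge9$. By
Eq.(\ref{n2}), the integral is then less than
$81^3(1.2\times0.977-0.061\times19.9)<-2\times10^4$, so that $Y_*<y_*$. For
$b=0.075$, Eq.(\ref{barrier}) makes the integrand positive wherever
$\hat u\ge0.075$. The remaining region lies in $q<2.7$ and contributes more
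than $-0.04$, so that $Y_*>y_*$.

Consider now the two sides at fixed $\epsilon$. For $\epsilon=1/2$, we have
$\xi<1.017$ and $P_*\le f[j-w(1)]<1.25$, hence $S/2<0.022$. This is smaller
than $\omega_0(1-\hp/H_0)>0.028$, and Eq.(\ref{sum}) gives $D<\DP$. For
$\epsilon=1$, the convexity of $Y^{-1/2}$ and an integration by parts give
\begin{equation}
2(D-\DP)\ge\int\omega M(1-\mu)\,ds-\int\omega\hat u^2\,\frac Yy\,ds
-\omega_0\Big(\frac{Y_0}{y_0}-1\Big)\;.
\label{jensen}
\end{equation}
The first integral grows with $b$, so we estimate it at $b=0.02$. It equals
$\beta\int P\mu\hat u\,ds$, where $P$ and $\mu$ are both increasing.
Chebyshev's integral inequality for the measure $\hat u\,ds$ bounds it from
below by $\beta x^{-1}(1-e^{-x})\int P\hat u\,ds$, with
$x=\beta\int\hat u\,ds<0.122$. By Eq.(\ref{n1}), this exceeds
$0.075\times0.939\times1.530>0.1077$. Therefore,
\begin{equation}
2(D-\DP)>0.1077-1.2\times0.0358-0.3391\times0.1893>0\;.
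\end{equation}

The Poincar\'e-Miranda theorem \cite{Kulpa} states that two continuous
functions on a rectangle have a common zero if the first has opposite signs on
one pair of opposite sides and the second on the other pair. Applied to
$Y_*-y_*$ and $D-\DP$, it provides an admissible solution of the form
(\ref{sol}), with potential (\ref{rec}), $H_0=73.5$ and $\beta<0.075$. The
infimum $\beta_{\min}$ of the couplings that allow $H_0=73.5$ thus satisfies
\begin{equation}
0.053<\beta_{\min}<0.075\;,
\label{bracket}
\end{equation}
corresponding to a scalar force between $0.56\%$ and $1.13\%$ of gravity.

The same profile bounds $\kappa$ from below. For any $\lambda$ and any
function $\hat v$, we have $P^2/(4\omega)\ge P\hat v-\omega\hat v^2$. With
$\hat v=17\hat u$ and $b=0.02$, Eqs.(\ref{n1})--(\ref{n3}) give
$I(\lambda)>15.66+81^3\lambda$, while $2\omega_0<0.6782+2y_0\lambda$. Hence,
\begin{equation}
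23<\kappa<26.5\;.
\end{equation}

Let us discuss the meaning and the scope of the solution. Just after
recombination, the field moves slowly and draws energy from the dark matter,
while its potential rises from a small negative value. It spends this energy
in a faster roll around $z\simeq50$--$80$, where an excess density costs
little distance, and the dark matter becomes lighter. It then slows down, with
kinetic energy below $0.2\%$ of the total for $z\le2.3$, and acts as the
present vacuum energy. The motion can be continued to $z>z_*$ with constant
$m$ and a rapidly decaying $u$, changing the sound horizon by an arbitrarily
small amount.

This solution meets the local value of $H_0$ and the CMB geometry, but we do
not claim that it fits all the data. Its potential is tuned. Its present
matter fraction is below $0.265$, and we have not fitted it to the SN Ia bins
used in \cite{MCD}. Its kinetic energy reaches $4$--$8\%$ of the total during
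the fast roll, which the CMB limits on dark energy after recombination
\cite{EDE} are likely to disfavor. Like any model with a standard sound
horizon, it also faces the conflict between baryon acoustic oscillations and
calibrated SNe Ia \cite{Efstathiou,Bansal}. None of this weakens
Eq.(\ref{num}), since further constraints can only reduce the set of allowed
solutions. Models already active before recombination, such as those of
\cite{Uzan,GomezValent}, need not satisfy Eq.(\ref{adm}). For them,
Eq.(\ref{Sbound}) still holds, with $y$ built on their own densities at $z_*$,
but the last two terms of Eq.(\ref{sum}) must be retained.

\section{Concluding remarks}\label{sec5}

We studied how large the Hubble constant can be made by canonical scalar
fields acting after recombination, at fixed acoustic angle. The sum rule
(\ref{sum}) expresses the shift of $H_0$ as a gain from the dark matter mass
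loss, minus non-negative costs. Maximizing it over all the field motions gave
the limit (\ref{main}), with optimal coefficient (\ref{kappa}), and the
non-perturbative bounds (\ref{num}) on $H_0$ and on its effective running.
These extend the uncoupled limit of \cite{Lewis} to interacting fields and, in
contrast to \cite{Sapone}, require no assumed form of $H(z)$.

Regarding the proposal of \cite{MCD}, a phantom free scalar field can indeed
connect $H_0=73.5$ to the Planck early Universe, and it can do so as an exact
solution with the correct distance to last scattering. This requires a
coupling to dark matter: $\beta\le0.053$ is insufficient for every potential,
while $\beta=0.075$ is sufficient. It remains to determine how much lower the
limit becomes once the CMB perturbations and the low redshift distances are
included.

\end{document}
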